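\documentclass[10pt]{amsart}
\usepackage{amssymb,eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Los}{{\L}o{\'s}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\ns}[1]{{}^{*}{#1}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\lek}{\trianglelefteq}
\newcommand{\lk}{\vartriangleleft}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title{Short Proofs for the Keisler Order on Continuous Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keisler proved that the saturation of a regular ultrapower of a real-valued structure depends only on the theory of that structure, and so extended his order to continuous logic. We derive this theorem, in its strongest form for ultraproducts, from one short lemma. We also give short proofs of his results on stable theories, on SOP$_2$, and on the random graph. They use neither forking nor cofinality spectrum problems.
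\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A regular ultrafilter over a set of cardinality $\lambda$ \emph{saturates} a structure if the corresponding ultrapower is $\lambda^+$-saturated. For complete theories $T$ and $U$ in countable vocabularies, $T\lek U$ means that a regular ultrafilter that saturates some model of $U$ saturates all models of $T$. We write $T\lk U$ if in addition $U\lek T$ fails. Keisler defined this relation for first order theories in [Ke67], and carried it over to continuous logic in [Ke22].

The main theorem of [Ke22], which makes $\lek$ a pre-ordering and underlies the rest of that paper, is the following. The lettering is Keisler's.

\begin{itemize}
\item[A.] Theorem \ref{t-main}: If $\cu M_t\equiv\cu N_t$ are real-valued structures for $t\in I$, then a regular ultraproduct of the $\cu M_t$ is $|I|^+$-saturated exactly when the corresponding ultraproduct of the $\cu N_t$ is. In particular, $T\lek T$ for every continuous theory $T$, metric or not.
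\end{itemize}

The proof in Section 4 of [Ke22] starts with two approximation lemmas. It then develops approximate types and their accurate and multiplicative distributions, and moves distributions in both directions between the ultraproducts. We replace all of this by Lemma \ref{l-copy}. It says that parameters can be copied from one ultraproduct to the other so that $\lambda$ given formulas take \emph{exactly} the same vectors of truth values. The theorem follows at once. Its proof uses only Sections \ref{s-prelim} and \ref{s-main}.

In the later sections we shorten the proofs of the classification results that rest on A. These too are proved for all continuous theories.

\begin{itemize}
\item[B.] Corollary \ref{c-stable}: Every stable theory is strictly below every unstable theory.
\item[C.] Corollary \ref{c-stable}: The stable theories form exactly two $\lek$-equivalence classes, the lower of which consists of the $\lek$-minimal theories.
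\item[D.] Theorem \ref{t-SOP2}: Theories with SOP$_2$ are $\lek$-maximal.
\item[E.] Theorem \ref{t-rg}: The theory $T_{rg}$ of the random graph is below every unstable theory.
\end{itemize}

For B and C, one recursive construction replaces the independence relations, Morley sequences and indiscernible sets of [Ke22]. As there, we quote Shelah's existence theorem for ultrafilters to see that the classes are distinct. The proofs of D and E in [Ke22] depend on the treetops theorem of Malliaris and Shelah [MS16]. Ours do not.

Keisler's last result, F, concerns the randomization $T^R_{rg}$, and we recover only part of it. Section \ref{s-TP2} shows that $T^*_{feq}$ is below every TP$_2$ theory, whence $T_{rg}\lk T^R_{rg}$. We do not prove $T^R_{rg}\lek T^*_{feq}$, and we point out a step in the argument of [Ke22] for it that we cannot justify.

Most of the underlying ideas are not new. Copying parameters one coordinate at a time goes back to [Ke67], and the step at a single coordinate is a version of Lemma 4.3 of [Ke22]. Our changes are to test against a fixed grid and to pass to the limit before considering types. Section \ref{s-stable} follows the plan of Shelah's first order proof in Chapter VI of [Sh78], using the standard proof of definability of types and the medians of Ben Yaacov and Usvyatsov [BU10]. The two formulas and the two cases in the proof of D come from Chernikov's theorem that SOP$_2$ implies SOP$_3$ [Ch26]. We adapt his argument to real truth values, and replace his treetop indiscernibles by Ramsey's theorem for chains. The first order versions of E and of the result on $T^*_{feq}$ are due to Malliaris [Ma12]. Further sources are given where they are used.

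\section{Preliminaries on real-valued structures}\label{s-prelim}

A \emph{real-valued structure} interprets the constant and function symbols of a countable vocabulary on a non-empty set, and interprets the predicate symbols by maps into $[0,1]$. No metric is assumed. Formulas are formed with continuous connectives, $\inf$ and $\sup$, and the value $0$ means true. We write $\cu M\equiv\cu N$ if the same sentences have value $0$ in both, and call the set of these sentences a \emph{theory}. First order structures are regarded as $\{0,1\}$-valued.

Unless we say otherwise, $x,y,a,b,c,e$ are finite tuples, and $c\in\cu M$ means that $c$ is a tuple from $\cu M$. We put $r\dotminus s=\max(r-s,0)$. There is a countable set $\Phi$ of formulas by which every formula can be uniformly approximated (Theorem 6.3 of [BBHU08]).

A set of formulas in $x$ with parameters is \emph{satisfiable} if its members have a common zero. A structure is \emph{$\lambda^+$-saturated} if every finitely satisfiable set with at most $\lambda$ parameters is satisfiable. It is enough to consider sets of at most $\lambda$ formulas. Indeed, each $\varphi$ may be replaced by the formulas $\theta_n\dotminus 1/n$, where $\theta_n\in\Phi$ is within $1/n$ of $\varphi$.

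\begin{convention}
$\cu D$ is a regular ultrafilter over a set $I$ of infinite cardinality $\lambda$. Using regularity, we fix non-empty finite sets $F_t\subseteq\lambda$ such that $\{t\in I\colon\alpha\in F_t\}\in\cu D$ for each $\alpha<\lambda$. Note that $|F_t|\to\infty$ along $\cu D$.
\end{convention}

The \emph{pre-ultraproduct} $\cu M=\prod^{\cu D}\cu M_t$ has the cartesian product as its universe. Functions act coordinatewise and predicates are $\cu D$-limits. The \Los\ Theorem (see Theorem 5.4 of [BBHU08]) states that for every formula $\varphi$,
$$\varphi^{\cu M}(a)=\lim\nolimits_{\cu D}\varphi^{\cu M_t}(a[t]).$$
The ultraproduct is the image of $\cu M$ under a quotient map that preserves the values of formulas. So one is $\lambda^+$-saturated if and only if the other is.

\section{Saturation depends only on the theory}\label{s-main}

Here is Result A, in the form of Theorem 4.4 of [Ke22].

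\begin{thm}\label{t-main}
Let $\cu M_t,\cu N_t$ be real-valued structures in one vocabulary, with $\cu M_t\equiv\cu N_t$ for each $t\in I$. Then $\cu M=\prod^{\cu D}\cu M_t$ is $\lambda^+$-saturated if and only if $\cu N=\prod^{\cu D}\cu N_t$ is $\lambda^+$-saturated.
\end{thm}

In this section $y$, $a$ and $b$ have length $\lambda$. Given formulas $\varphi_\alpha(x,y)$ for $\alpha<\lambda$, let
$$\Val^{\cu N}(b)=\{\langle\varphi^{\cu N}_\alpha(e,b)\rangle_{\alpha<\lambda}\colon e\in\cu N\}\subseteq[0,1]^\lambda.$$

\begin{lemma}\label{l-copy}
Under the hypotheses of Theorem \ref{t-main}, for each $b$ in $\cu N$ there is an $a$ in $\cu M$ such that $\Val^{\cu M}(a)=\Val^{\cu N}(b)$.
\end{lemma}

\begin{proof}
Fix $t$ and put $n=|F_t|$. For each of the finitely many functions $v\colon F_t\to\{0,\frac1n,\ldots,1\}$, let
$$\theta_v(y)=\inf_x\max_{\alpha\in F_t}|\varphi_\alpha(x,y)-v(\alpha)|,\qquad r_v=\theta_v^{\cu N_t}(b[t]).$$
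Only finitely many of the variables $y$ occur here, so $\inf_y\max_v|\theta_v(y)-r_v|$ is a sentence. It has value $0$ in $\cu N_t$, hence in $\cu M_t$. Choose $a[t]$ in $\cu M_t$ with
\begin{equation}\label{e-copy}
|\theta_v^{\cu M_t}(a[t])-\theta_v^{\cu N_t}(b[t])|<1/n\quad\mbox{for all }v.
\end{equation}
This defines $a$.

Let $e\in\cu N$. For each $t$, round the numbers $\varphi_\alpha^{\cu N_t}(e[t],b[t])$, $\alpha\in F_t$, to obtain a function $v$ as above. Then $\theta_v^{\cu N_t}(b[t])\le1/n$, so $\theta_v^{\cu M_t}(a[t])<2/n$. Hence some $c[t]\in\cu M_t$ satisfies
$$|\varphi_\alpha^{\cu M_t}(c[t],a[t])-\varphi_\alpha^{\cu N_t}(e[t],b[t])|<3/|F_t|\quad\mbox{for all }\alpha\in F_t.$$
Taking $\cu D$-limits gives $\varphi^{\cu M}_\alpha(c,a)=\varphi^{\cu N}_\alpha(e,b)$ for every $\alpha<\lambda$. Thus $\Val^{\cu N}(b)\subseteq\Val^{\cu M}(a)$. Since (\ref{e-copy}) is symmetric, the same argument gives the other inclusion.
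\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose $\cu M$ is $\lambda^+$-saturated and $\{\varphi_\alpha(x,b)\colon\alpha<\lambda\}$ is finitely satisfiable in $\cu N$. Take $a$ as in Lemma \ref{l-copy}. For each finite $u\subseteq\lambda$, some vector in $\Val^{\cu N}(b)=\Val^{\cu M}(a)$ vanishes on $u$. By the saturation of $\cu M$, this set contains the zero vector. So the given formulas are satisfiable in $\cu N$. The converse holds by symmetry.
\end{proof}

\begin{cor}
All models of a theory $T$ are saturated by the same regular ultrafilters. If $\Sat(T)$ denotes the class of these ultrafilters, then $T\lek U$ if and only if $\Sat(U)\subseteq\Sat(T)$. In particular, $\lek$ is a pre-ordering.
\end{cor}

From now on we use this corollary, without comment, to choose a convenient model of $T$.

\section{Internal sets}

We write $\ns X$ for the ordinary ultrapower of a set $X$ modulo $\cu D$. We use internal and hyperfinite sets, transfer and overspill as in Section 4.4 of [CK12]. FIP stands for the finite intersection property.

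\begin{fact}\label{f-internal}
(i) A countable family of internal sets with the FIP has a common point. A sequence $\langle c_n\rangle_{n\in\BN}$ in an internal set extends to an internal sequence indexed by $\ns\BN$.

(ii) A subset of cardinality $\le\lambda$ of an internal set is contained in a hyperfinite subset.
\end{fact}

Part (i) is the $\aleph_1$-saturation of regular ultrapowers (Theorem 6.1.1 of [CK12]). For (ii), the set $\{a_\alpha\colon\alpha<\lambda\}$ lies in the ultraproduct of the finite sets $\{a_\alpha[t]\colon\alpha\in F_t\}$.

The ultrapower of the function $\varphi^{\cu M}$ is an internal function $\ns\varphi$. Let $\ns{\cu M}$ be the structure on $\ns M$ in which the value of $\varphi(a)$ is the standard part of $\ns\varphi(a)$. It is a quotient of the pre-ultrapower, so $\cu D$ saturates $\cu M$ exactly when $\ns{\cu M}$ is $\lambda^+$-saturated. Every $\inf$ is attained in $\ns{\cu M}$, since an internal infimum is attained up to an infinitesimal.

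Let $\Delta$ be a finite set of formulas $\varphi(x,y)$ with a common $x$. A \emph{$\Delta$-instance} is a formula $\varphi(x,b)$ with $\varphi\in\Delta$. Because $\Delta$ is finite, an internal $\Delta$-instance is just a $\Delta$-instance with parameters in $\ns{\cu M}$. For a finite set $\Sigma$ of instances we put
$$\|\Sigma\|=\inf_x\max_{\psi\in\Sigma}\psi(x).$$
An empty maximum is $0$.

\section{Stable and $\lek$-minimal theories}\label{s-stable}

\begin{df}
A \emph{ladder} for $\varphi(x,y)$ with bounds $r<s$ is a sequence of pairs $(a_i,b_i)$ with $\varphi(a_i,b_j)\le r$ for $j\le i$ and $\varphi(a_i,b_j)\ge s$ for $j>i$. A theory is \emph{stable} if, for all $\varphi$ and $r<s$, there is a finite bound on the lengths of such ladders in its models.
\end{df}

By compactness this agrees with the definition in [BU10] and [Ke22]. An unstable theory has a model with an infinite ladder. After composing $\varphi$ with a connective, we may take the bounds of that ladder to be $0$ and $1$.

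\begin{df}
$\cu M$ has the \emph{finite cover property} (FCP) if there are a finite $\Delta$ and $\varepsilon>0$ as follows. For every $m$ there is a finite set $\Sigma_m$ of $\Delta$-instances with $\|\Sigma_m\|\ge\varepsilon$, each subset of which of size $\le m$ is satisfiable in $\cu M$.
\end{df}

Here the tuple $x$ is fixed, as in [Ke67]. The negation of this property is essentially the property NFCP$_{\rm fix}$ studied in [BP26], and we claim no priority for its connection with minimality.

As in [Ke22], $LCA$ is the class of those $\cu D$ for which every infinite element of $\ns\BN$ has more than $\lambda$ predecessors. $LCF$ is the class of those $\cu D$ for which no set of at most $\lambda$ infinite elements is co-initial among the infinite elements. Clearly $LCF\subseteq LCA$.

\begin{fact}\label{f-shelah}
(By Theorem VI.3.12 of [Sh78].) Some regular ultrafilter lies in $LCA\setminus LCF$, and some regular ultrafilter lies outside $LCA$.
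\end{fact}

\begin{thm}\label{t-stable}
Let $\cu M$ be a model of $T$.
\begin{itemize}
\item[(i)] If $T$ is unstable, then $\Sat(T)\subseteq LCF$.
\item[(ii)] If $\cu M$ has the FCP, then $\Sat(T)\subseteq LCA$.
\item[(iii)] If $T$ is stable, then $\Sat(T)\supseteq LCA$.
\item[(iv)] If $T$ is stable and $\cu M$ does not have the FCP, then every regular ultrafilter saturates $T$.
\end{itemize}
\end{thm}

We use stability only through the next lemma.

\begin{lemma}\label{l-average}
Let $\cu N$ be a model of a stable theory and $\cu U$ an ultrafilter over $N^{|x|}$. Given formulas $\varphi_j(x,y_j)$, $j\in\BN$, put $p_j(b)=\lim_{c\to\cu U}\varphi_j(c,b)$. There is a sequence $\langle c_n\rangle_{n\in\BN}$ in $\cu N$ with the following property. For all $j$ and $\varepsilon>0$ there is a $k$ such that, for every $b\in\cu N$,
$$|\varphi_j(c_n,b)-p_j(b)|\le\varepsilon\quad\mbox{for all but at most $k$ values of }n.$$
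\end{lemma}

\begin{proof}
Suppose $c_0,\ldots,c_{n-1}$ are chosen. For each $j\le n$, take a finite set $B_{n,j}$ such that every vector
$$(p_j(b),\varphi_j(c_0,b),\ldots,\varphi_j(c_{n-1},b))$$
is within $2^{-n}$, in each coordinate, of one with $b\in B_{n,j}$. By the definition of $p_j$, we can choose $c_n$ so that $|\varphi_j(c_n,b)-p_j(b)|\le2^{-n}$ whenever $j\le m\le n$ and $b\in B_{m,j}$.

Fix $j,\varepsilon,b$, and put $q=p_j(b)$. Let $S$ be the set of $n\ge j$ with $2^{-n}\le\varepsilon/4$ and $\varphi_j(c_n,b)>q+\varepsilon$. For $m\in S$, let $b_m\in B_{m,j}$ approximate $b$ as above. For $m,n\in S$ we have
$$\varphi_j(c_n,b_m)\le q+\varepsilon/2\ \mbox{ if }m\le n,\qquad\varphi_j(c_n,b_m)\ge q+3\varepsilon/4\ \mbox{ if }m>n.$$
This is a ladder of length $|S|$. Its bounds can be taken to be consecutive multiples of $\varepsilon/8$, for which there are finitely many choices. So $|S|$ has a finite bound independent of $b$. The same argument for $1-\varphi_j$ handles the $n$ with $\varphi_j(c_n,b)<q-\varepsilon$.
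\end{proof}

\begin{proof}[Proof of Theorem \ref{t-stable}]
(i) We may assume that $\cu M$ has an infinite ladder for $\varphi$ with bounds $0,1$. Suppose $C$ is co-initial among the infinite elements of $\ns\BN$, and $|C|\le\lambda$. Each finite part of
$$\{\varphi(x,b_n)\colon n\in\BN\}\cup\{1-\varphi(x,b_H)\colon H\in C\}$$
is satisfied by some $a_i$. Suppose $c$ satisfied the whole set. The internal set $\{n\colon\ns\varphi(c,b_n)<1/2\}$ would contain $\BN$. By overspill it would contain an infinite initial segment, and so meet $C$. This is impossible.

(ii) Suppose an infinite $H$ has at most $\lambda$ predecessors. By overspill there is an infinite $m$ for which $\Sigma_m$ has internal cardinality less than $H$. Then $\Sigma_m$ is a set of at most $\lambda$ formulas over $\ns{\cu M}$. By transfer, it is finitely satisfiable and $\|\Sigma_m\|\ge\varepsilon$. So $\cu D\notin\Sat(T)$.

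For (iii) and (iv), let $\Sigma$ be finitely satisfiable in $\ns{\cu M}$, with parameters in a set $A$ of cardinality $\le\lambda$. Let $\cu U$ be an ultrafilter containing the zero set of each member of $\Sigma$. Let $\langle\varphi_j\rangle$ list each formula of $\Phi$ infinitely often, and put $\varepsilon_j=2^{-j}$. Apply Lemma \ref{l-average} in $\ns{\cu M}$, and let $k_j$ be the bound for $j$ and $\varepsilon_j$.

Let $d_j(b)$ be the median of $\varphi_j(c_0,b),\ldots,\varphi_j(c_{2k_j},b)$. A majority of these numbers are within $\varepsilon_j$ of $p_j(b)$, and hence so is $d_j(b)$. The median is a connective, so for fixed $j$ the formulas
$$\psi_j(x,b)=|\varphi_j(x,b)-d_j(b)|\dotminus3\varepsilon_j$$
are instances of one formula. Since $2\varepsilon_j<3\varepsilon_j$, for every $j$ and every $b\in\ns{\cu M}$,
\begin{equation}\label{e-most}
\ns\psi_j(c_n,b)=0\quad\mbox{for all but at most $k_j$ values of }n\in\BN.
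\end{equation}
It suffices to find $c$ with
\begin{equation}\label{e-goal}
\ns\psi_j(c,b)<\varepsilon_j\quad\mbox{for all $j\in\BN$ and all $b$ from }A.
\end{equation}
For then $|\varphi_j(c,b)-p_j(b)|\le5\varepsilon_j$. It follows that $\varphi(c,b)$ equals the $\cu U$-limit of $\varphi(x,b)$ for each $\varphi\in\Phi$, and hence for each formula $\varphi$. Therefore $c$ satisfies $\Sigma$.

(iii) Let $\cu D\in LCA$, and extend $\langle c_n\rangle$ to an internal sequence. For each $j$ consider this internal condition on $H$: for every $b$, at most $k_j$ indices $n<H$ have $\ns\psi_j(c_n,b)>0$. It holds for all finite $H$ by (\ref{e-most}). By Fact \ref{f-internal} (i), some infinite $H$ satisfies it for all $j$. So at most $\lambda$ of the $c_n$ with $n<H$ violate (\ref{e-goal}). But $H$ has more than $\lambda$ predecessors.

(iv) Take a hyperfinite $B\supseteq A$. For $l\in\BN$, the instances $\psi_j(x,b)$ with $j\le l$ and $b$ from $B$ form a hyperfinite set. By (\ref{e-most}), any finitely many of them have a common internal zero. Transfer of the failure of the FCP gives a $c$ at which all of them are less than $\varepsilon_l$. Thus the internal sets
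$$\{c\colon\ns\psi_j(c,b)<\varepsilon_j\mbox{ for all $b$ from }B\},\qquad j\in\BN,$$
have the FIP. A common point satisfies (\ref{e-goal}).
\end{proof}

\begin{cor}\label{c-stable}
If $T$ is stable and $U$ is unstable, then $T\lk U$. The stable theories form exactly two classes, the $\lek$-minimal theories and the theories with $\Sat(T)=LCA$.
\end{cor}

\begin{proof}
By Theorem \ref{t-stable} and Fact \ref{f-shelah}, $\Sat(U)\subseteq LCF\subsetneq LCA\subseteq\Sat(T)$. Moreover, $\Sat(T)$ is either the class of all regular ultrafilters or its proper subclass $LCA$. The first case occurs for a one-element structure, so it is the case of the $\lek$-minimal theories. The second occurs for an equivalence relation $E$ with one class of each finite size. That structure is stable, and $xEy\wedge x\ne y$ witnesses the FCP.
\end{proof}

\section{$\lek$-maximal theories and SOP$_2$}

The following device isolates an argument that recurs in [Ma12] and in Sections 8--10 of [Ke22].

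\begin{df}
$\cu M$ \emph{codes} a family of sets $\cu X$ if there are a finite $\Delta$ and reals $r<s$ as follows. For each finite $\cu Y\subseteq\cu X$ there are $\Delta$-instances $\psi_Y$, $Y\in\cu Y$, such that for all non-empty $\cu Z\subseteq\cu Y$, the number $\|\{\psi_Y\colon Y\in\cu Z\}\|$ is $\le r$ if $\bigcap\cu Z\ne\emptyset$, and is $\ge s$ otherwise.
\end{df}

\begin{lemma}\label{l-code}
Suppose $\cu M$ codes $\cu X$ and $\cu D$ saturates $\cu M$. Then every $\cu F\subseteq\ns{\cu X}$ with $|\cu F|\le\lambda$ and the FIP has a common point.
\end{lemma}

\begin{proof}
Take a hyperfinite $\cu Y$ with $\cu F\subseteq\cu Y\subseteq\ns{\cu X}$, and obtain the instances $\psi_Y$ by transfer. The set $\{\psi_Y\dotminus r\colon Y\in\cu F\}$ is finitely satisfiable, so some $c$ satisfies it. The hyperfinite family $\{Y\in\cu Y\colon\ns\psi_Y(c)<s\}$ contains $\cu F$, and by transfer it has a common point.
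\end{proof}

\begin{df}
$\cu M$ \emph{has cuts} if there are a finite $\Delta$ and reals $r<s$ such that for each $n$ there are $\Delta$-instances $L_i,R_i$, $i<n$, satisfying:
\begin{itemize}
\item[(a)] $\|\{L_i\colon i<k\}\cup\{R_i\colon k\le i<n\}\|\le r$ for every $k\le n$.
\item[(b)] $\|\{L_i,R_j\}\|\ge s$ whenever $j\le i<n$.
\end{itemize}
\end{df}

This is a real-valued form of SOP$_3$. In first order logic the next lemma is due to Shelah ([Sh78], Theorem VI.2.6, and [Sh96]). The tree argument we use is the one associated with Pabion's theorem on models of arithmetic [Pa82].

\begin{lemma}\label{l-cuts}
If $\cu M$ has cuts, then $\Th(\cu M)$ is $\lek$-maximal.
\end{lemma}

\begin{proof}
Attaching $L_i$ to $(i,\infty)$ and $R_i$ to $[0,i]$ shows that $\cu M$ codes these half-lines of $\BN$. Let $\cu D$ saturate $\cu M$. Lemma \ref{l-code} gives:
\begin{itemize}
\item[$(*)$] Any family of at most $\lambda$ intervals $[l,m]$ of $\ns\BN$ with the FIP has a common point.
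\end{itemize}
We show that any internal sets $X_\alpha$, $\alpha<\lambda$, with the FIP have a common point. Applied to sets of the form $\{c\colon\ns\varphi(c,b)<1/n\}$, this shows that $\cu D$ saturates every structure.

For finite $u\subseteq\lambda$ put $X_u=\bigcap_{\alpha\in u}X_\alpha$. By Fact \ref{f-internal} (ii), some hyperfinite set $X$ meets every $X_u$. Let $\cu T$ be the hyperfinite tree of internal sequences $X=\sigma_0\supsetneq\cdots\supsetneq\sigma_l\ne\emptyset$, ordered by extension. List $\cu T$ internally in depth-first order. The extensions of a node then fill an interval, so by $(*)$ every chain of size $\le\lambda$ in $\cu T$ has an upper bound.

We build a weakly increasing chain of nodes $\sigma^\beta$, $\beta\le\lambda$, such that the last term $Y_\beta$ of $\sigma^\beta$ meets every $X_u$. Start with $\sigma^0=\langle X\rangle$. To get $\sigma^{\beta+1}$, append $Y_\beta\cap X_\beta$ unless it equals $Y_\beta$.

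At a limit $\gamma$, let $\tau$ be an upper bound of the earlier nodes. Let $l_\beta$ be the last index of $\sigma^\beta$, and let $m_u$ be the greatest $m$ such that $\tau_m$ meets $X_u$. Then $l_\beta\le m_u$ for all $\beta<\gamma$ and all $u$. By $(*)$ there is an $m$ with $l_\beta\le m\le m_u$ for all of them. Put $\sigma^\gamma=\langle\tau_0,\ldots,\tau_m\rangle$.

Finally, $Y_\lambda$ is a non-empty subset of every $X_\alpha$.
\end{proof}

A \emph{copy} is a subset of the binary tree $\{0,1\}^{<\BN}$ that is order-isomorphic to the whole tree. An \emph{$n$-chain} is a set of $n$ pairwise comparable nodes. We include the proof of the following Ramsey theorem (see [CHM09]).

\begin{lemma}\label{l-ramsey}
For any coloring of the $n$-chains with finitely many colors, there is a copy whose $n$-chains all have one color.
\end{lemma}

\begin{proof}
For $n=1$, some color occurs above every node of some cone, since otherwise we could lose the colors one at a time by moving up. This yields a copy.

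To pass from $n$ to $n+1$, pick nodes recursively, each as the root of a copy reserved for its descendants. When $\mu$ has been picked, color each other node $\nu$ of its reserved copy by the list of colors of $C\cup\{\nu\}$, where $C$ ranges over the $n$-chains of picked nodes with top $\mu$. Take a monochromatic copy strictly above $\mu$, and reserve the two halves above its root for the two children of $\mu$. The picked nodes form a copy in which the color of an $(n+1)$-chain depends only on its first $n$ nodes. Now use the induction hypothesis.
\end{proof}

\begin{df}
([Ke22].) $T$ has SOP$_2$ if some model has a formula $\theta(x,y)$ and tuples $b_\mu$, $\mu\in\{0,1\}^{<\BN}$, such that $\|\{\theta(x,b_\nu)\colon\nu\subseteq\mu\}\|=0$ for each $\mu$, while $\|\{\theta(x,b_\mu),\theta(x,b_\nu)\}\|=1$ for incomparable $\mu,\nu$.
\end{df}

\begin{thm}\label{t-SOP2}
Every theory with SOP$_2$ is $\lek$-maximal.
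\end{thm}

\begin{proof}
By Lemma \ref{l-cuts} it is enough to find a model that has cuts. Passing to an ultrapower, choose $a_\mu$ with $\theta(a_\mu,b_\nu)=0$ for all $\nu\subseteq\mu$. Following [Ch26], we take $y$ as the free variable and put
$$P_\mu(y)=\theta(a_\mu,y),\qquad Q_\mu(y)=1-\inf_x\max(\theta(x,y),\theta(x,b_\mu)).$$
Then $P_\mu(b_\nu)=0$ if $\nu\subseteq\mu$, and $Q_\mu(b_\nu)=0$ if $\mu,\nu$ are incomparable. If $\nu\subseteq\mu$, taking $x=a_\mu$ gives $Q_\nu\ge1-P_\mu$, so $\|\{P_\mu,Q_\nu\}\|\ge1/2$. Say that a chain $\mu_0\subsetneq\cdots\subsetneq\mu_{n-1}$ \emph{breaks at} $k\le n$ if
$$\|\{P_{\mu_i}\colon i<k\}\cup\{Q_{\mu_i}\colon k\le i<n\}\|>1/4.$$

\emph{Case 1: For every $n$, some $n$-chain breaks nowhere.} Then $L_i=P_{\mu_i}$ and $R_i=Q_{\mu_i}$ satisfy (a) and (b), with $r=1/4$ and $s=1/2$.

\emph{Case 2: For some $n$, every $n$-chain breaks somewhere.} By Lemma \ref{l-ramsey}, after passing to a copy we may assume that all $n$-chains break at the same $k$. For $i\in\BN$ define the sets of nodes
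$$A_i=\{0^{in+l}\colon1\le l\le k\},\qquad B_i=\{0^{(i+1)n}1^l\colon1\le l\le n-k\},$$
and put $L_i=\max_{\mu\in B_i}Q_\mu$ and $R_i=\max_{\mu\in A_i}P_\mu$. The node $\nu=0^{mn+1}$ is incomparable with the nodes of $B_i$ for $i<m$, and is an initial segment of the nodes of $A_i$ for $i\ge m$. So $b_\nu$ is a zero of $L_i$ for $i<m$ and of $R_i$ for $i\ge m$. This gives (a) with $r=0$. If $j\le i$, then $A_j\cup B_i$ is an $n$-chain whose first $k$ nodes form $A_j$. This gives (b) with $s=1/4$.
\end{proof}

\section{Unstable theories and the random graph}

The next proof is Shelah's swapping argument (Theorem II.4.7 of [Sh78]), applied to blocks. Other continuous versions of his dichotomy are in [Kh19] and [Ke22].

\begin{lemma}\label{l-swap}
An unstable theory has a model that either has cuts or codes the family of sets $\{f\in\{0,1\}^\BN\colon f(n)=i\}$, where $n\in\BN$ and $i\in\{0,1\}$.
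\end{lemma}

\begin{proof}
Given $\varphi$ and $\langle b_j\rangle_{j\in\BN}$, define for each binary word $w$
$$\rho(w)=\|\{|\varphi(x,b_j)-w_j|\colon j<|w|\}\|.$$
Start from an infinite ladder with bounds $0,1$. By Ramsey's theorem and compactness, we may take $\langle b_j\rangle$ to be indiscernible, with $\rho(0^k1^l)=0$ for all $k,l$. By indiscernibility, deleting letters does not increase $\rho$. Let $w^{(m)}$ be $w$ with each letter repeated $m$ times, and call $w$ \emph{free} if $\rho(w^{(m)})=0$ for all $m$.

If all words are free, the instances $|\varphi(x,b_n)-i|$ code the stated family, with $r=0$ and $s=1/2$.

Suppose not. The words $0^k1^l$ are free, and every word arises from one of them by repeatedly changing $01$ to $10$. So there are words $u,v$ such that $u01v$ is free and $u10v$ is not. Fix $m$ with $\varepsilon=\rho((u10v)^{(m)})>0$. Given $n$, cut an initial segment of $\langle b_j\rangle$ into blocks of $m$ terms: first $|u|$ blocks, then $n$ middle blocks, then $|v|$ blocks. Let $L_i$ be the maximum of the instances $|\varphi(x,b_j)-w_j|$ that prescribe $u^{(m)}$ and $v^{(m)}$ on the outer blocks and $0$ on the $i$th middle block. Define $R_i$ likewise, with $1$ on that block.

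Since $u01v$ is free, (a) holds with $r=0$. The number $\|\{L_i,R_j\}\|$ is $\varepsilon$ if $j<i$, and is at least $1/2$ if $j=i$. So (b) holds with $s=\min(\varepsilon,1/2)$.
\end{proof}

\begin{thm}\label{t-rg}
If $T$ is unstable, then $T_{rg}\lek T$.
\end{thm}

\begin{proof}
Let $\cu D\in\Sat(T)$. By Lemmas \ref{l-cuts} and \ref{l-swap}, we may assume that a model of $T$ codes the family in Lemma \ref{l-swap}. By Lemma \ref{l-code}, every map from a subset of $\ns\BN$ of size $\le\lambda$ to $\{0,1\}$ extends to an internal map.

Take a random graph on $\BN$, and a non-algebraic $1$-type over $A\subseteq\ns\BN$, where $|A|\le\lambda$. By quantifier elimination, the type is given by a map $A\to\{0,1\}$ that specifies the edges. Extend this map to an internal $f$, and take a hyperfinite $B\supseteq A$. By transfer of the extension axioms, there is a vertex outside $B$ whose edges to $B$ are those specified by $f$. It realizes the type.
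\end{proof}

\section{TP$_2$ theories}\label{s-TP2}

Following [BY13], $T$ is TP$_2$ if an $\aleph_1$-saturated model has an array of instances $\varphi(x,b_{n,m})$, $n,m\in\BN$, as follows. The rows $\langle b_{n,m}\rangle_m$ are mutually indiscernible and form an indiscernible sequence. No row of instances is satisfiable, but every choice of one instance from each row is.

$T^*_{feq}$ is the theory of the Fra\"iss\'e limit of the finite structures with a sort of objects, a sort of parameters, and an equivalence relation $E_p$ on the objects for each parameter $p$. It has quantifier elimination.

\begin{thm}\label{t-TP2}
If $T$ is TP$_2$, then $T^*_{feq}\lek T$.
\end{thm}

\begin{proof}
We begin with the usual reduction to inconsistent pairs (compare [Ch14]). Let $\rho(l,k)=\|\Sigma\|$, where $\Sigma$ consists of $k$ instances from each of $l$ rows. This is well defined by indiscernibility. We have $\rho(l,1)=0$ for all $l$, and by $\aleph_1$-saturation $\rho(1,k)>0$ for some $k$. So there are $k$ and $l$ such that $\rho(l',k)=0$ for all $l'$ and $s=\rho(l,k+1)>0$. Cut the array into rectangles of $l$ rows and $k$ columns, and let $\psi_{n,m}$ be the maximum over the rectangle in position $(n,m)$. These instances code the sets $\{f\in\BN^\BN\colon f(n)=m\}$, with bounds $0$ and $s$.

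Let $\cu D\in\Sat(T)$. By Lemma \ref{l-code}, every map from a subset of $\ns\BN$ of size $\le\lambda$ into $\ns\BN$ extends to an internal map. Consider a non-algebraic $1$-type over a set $A$ of size $\le\lambda$ in the ultrapower of the countable model of $T^*_{feq}$. Take a hyperfinite $B\supseteq A$.

Suppose it is the type of an object $x$. For each parameter $p\in A$, let $g(p)$ be an object of $A$ that the type makes $E_p$-equivalent to $x$. If there is none, let $g(p)$ be an object that is $E_p$-inequivalent to all objects of $B$. Extend $g$ to an internal map from parameters to objects. By transfer, some object outside $B$ is $E_p$-equivalent to $g(p)$ for all parameters $p\in B$. It realizes the type.

The type of a parameter specifies an equivalence relation on the objects of $A$. Let $g$ send each such object to a chosen representative of its class, and extend $g$ to an internal map. By transfer, for some $p\notin B$ the relation $E_p$ agrees with the kernel of $g$ on the objects of $B$. This $p$ realizes the type.
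\end{proof}

Malliaris and Shelah [MS13] proved that $T_{rg}\lk T^*_{feq}$, and Ben Yaacov proved that $T^R_{rg}$ is TP$_2$ (Theorem 4.13 of [BY13]). With Theorem \ref{t-TP2} these give
$$T_{rg}\lk T^*_{feq}\lek T^R_{rg}.$$

What remains of Result F is the inequality $T^R_{rg}\lek T^*_{feq}$. The proof of Theorem 10.16 in [Ke22] takes an accurate distribution of a type in $T^R_{rg}$, and asserts that a type along a TP$_2$ array has an accurate distribution with the same values. We cannot justify that step. It uses no property of $T^R_{rg}$, so the same reasoning would make every TP$_2$ theory $\lek$-maximal, which [Ke22] lists as open for $T^*_{feq}$. We therefore leave the following unanswered.

\begin{question}
Does every regular ultrafilter that saturates $T^*_{feq}$ also saturate $T^R_{rg}$?
\end{question}

\end{document}
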